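\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Large deviations for fast volatility models]{Large deviations for fast stochastic volatility models: degenerate volatility and unbounded fast variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
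We study the small time behaviour of a diffusion whose volatility is driven by a faster process. The system is fully coupled, the volatility may be degenerate and arbitrarily correlated with the fast noise, and the fast variable may be periodic or mean reverting in the whole space. We show that the logarithmic functional of the process converges, and that a sample path large deviation principle holds, if and only if a family of principal eigenvalues converges. This is always so in the critical and supercritical regimes. In the subcritical regime we identify the limit when the coefficients are periodic, or have radial limits, or the noises are uncorrelated. We also give an Ornstein--Uhlenbeck model for which the large deviation principle fails in this regime and the implied volatility has no limit.
\end{abstract}

\maketitle

\section{Introduction}
We consider the two-scale system
\begin{equation}\label{sys}
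\begin{cases}
dX_t=(f+\eps\phi)(X_t,Y_t)\,dt+\sqrt{2\eps}\,\sigma(X_t,Y_t)\,dW_t, & X_0=x\in\R^n,\\
dY_t=\dfrac{\eps}{\delta}\,b(X_t,Y_t)\,dt+\sqrt{\dfrac{2\eps}{\delta}}\,\tau(X_t,Y_t)\,dW_t, & Y_0=y\in\R^m,
\end{cases}
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $\delta=\delta(\eps)$ vanishes with $\eps$. The matrix $\tau$ is non-degenerate, and each component of $Y$ is either periodic or mean reverting. For $f=0$ this is a stochastic volatility model on a time horizon of order $\eps$, whose volatility factor has time scale $\delta$. For $f\ne0$ it is a small noise averaging problem. The large deviations of $X$ are encoded in the functional
\begin{equation}\label{veps}
v^\eps(t,x,y):=\eps\log E\big[e^{h(X_t)/\eps}\big],\qquad h\in BC(\R^n),
\end{equation}
which is expected to converge to the solution of a problem of the form
\begin{equation}\label{HJ}
v_t=\bar H(x,Dv)\ \text{ in }(0,\infty)\times\R^n,\qquad v(0,\cdot)=h.
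\end{equation}
The limit depends on the ratio
\[
\kappa=\kappa(\eps):=\eps/\sqrt\delta .
\]
For $\delta=\eps^\alpha$ there are three regimes:
\[
\begin{cases}
\alpha>2, & \kappa\to\infty\quad\text{(supercritical)},\\
\alpha=2, & \kappa=1\quad\text{(critical)},\\
\alpha<2, & \kappa\to0\quad\text{(subcritical)}.
\end{cases}
\]

Bardi, Cesaroni and Ghilli \cite{BCG} proved the convergence of $v^\eps$ for $\alpha>1$ when $f=0$, the coefficients are periodic in $y$, and $b,\tau$ do not depend on $x$. In the critical case they need one of three further conditions: $\sigma$ is independent of $x$, or $\sigma$ is non-degenerate, or $\tau\sigma^T=0$. Their large deviation principle (LDP) concerns $X_t$ at a fixed time and needs a non-degenerate $\sigma$ in every regime. Ghilli \cite{G} removed the periodicity for $\alpha\ge2$, assuming that $Y$ has Ornstein--Uhlenbeck coefficients outside a ball and imposing further conditions on $\sigma$. She left out the case $\alpha<2$, observing that the first order cell problem of \cite{BCG} no longer sees the mean reversion and is not solvable in general.

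We treat all the regimes through a single cell problem, in which $\kappa$ is kept as a parameter:
\begin{equation}\label{cell}
\kappa\big(\tr(\tau\tau^TD^2w)+b\cdot Dw\big)+|\tau^TDw+\sigma^Tp|^2+f\cdot p=\bar H_\kappa(x,p).
\end{equation}
Our main result (Theorems \ref{main} and \ref{ldp}) allows all the coefficients to depend on $x$, and puts no condition on the rank of $\sigma$ or on the correlation $\tau\sigma^T$. It states that the following are equivalent:
\begin{itemize}
\item $\bar H_{\kappa(\eps)}$ converges pointwise to some function $\bar H$;
\item $v^\eps$ converges for every $h$;
\item $X$ satisfies an LDP in $C([0,T];\R^n)$ for every $T$ and every initial point.
\end{itemize}
In that case the limit of $v^\eps$ is the unique bounded solution of \eqref{HJ}, and the rate function is the action of the Lagrangian dual to $\bar H$. The first condition \emph{always} holds for $\alpha\ge2$. In the periodic case it holds for every $\alpha>0$. So none of the further conditions in \cite{BCG,G} is needed.

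For $1<\alpha<2$ and unbounded $Y$ a new phenomenon occurs. On the rare events that matter the fast variable can travel to distance $1/\kappa$, where the drift $\kappa b$ in \eqref{cell} is of order one. We prove that the limit exists if $\tau\sigma^T=0$, or if the coefficients have radial limits at infinity. In the latter case $\bar H$ is the larger of the critical values of two first order problems, one at scale $1$ and one at scale $1/\kappa$. In general there is no limit. For an Ornstein--Uhlenbeck factor and a smooth, bounded, non-degenerate volatility, the LDP can fail for every $\alpha\in(1,2)$ and every non-zero correlation. Thus periodicity can be replaced by mean reversion when $\alpha\ge2$, but not in general when $\alpha<2$.

\smallskip
Fast mean reverting volatility is discussed at length in \cite{FPS}. Its short maturity asymptotics were obtained for one-dimensional models and $\alpha\in\{2,4\}$ by Feng, Fouque and Kumar \cite{FFK}, with the methods of \cite{FK}. For $\delta=\eps^2$, Puhalskii \cite{Pu} proved an LDP for fully coupled systems in the whole space, jointly with the empirical measure of $Y$. He allows time dependence and weaker confinement than we do, but requires that either $\sigma=0$ or $\sigma\sigma^T-\sigma\tau^T(\tau\tau^T)^{-1}\tau\sigma^T$ be positive definite. Periodic systems with non-degenerate noise are studied in three regimes by weak convergence methods in \cite{DS,Sp}. Degenerate slow noise is treated in \cite{BDG} when the fast process has finitely many states. Abstract comparison principles for two-scale Hamiltonians are given in \cite{KS,DCK}. Throughout we keep $\sigma$ bounded and $\tau$ non-degenerate, as in \cite{BCG,G}, so the unbounded volatilities of \cite{FFK} are not covered.

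Our scheme of proof is that of \cite{BCG}, based on the perturbed test function method \cite{E,AB}. Lyapunov functions are added to the test functions as in \cite{FK,BCM,G}, and in the comparison argument the supersolution is multiplied by a factor close to one, as in \cite{BP,DLL}. The main new tool is a pointwise bound for the Hessian of the corrector in terms of the quadratic term of \eqref{cell} (Lemma \ref{hess}). It lets strict convexity absorb the errors caused by the dependence on $x$, uniformly as $\kappa\to0$.

Section \ref{s2} contains the assumptions. Sections \ref{s3}, \ref{s4} and \ref{s5} deal with the effective Hamiltonian in the critical, supercritical and subcritical cases. The convergence of $v^\eps$ is proved in Section \ref{s6} and the LDP in Section \ref{s7}. Section \ref{s8} gives an application to implied volatility. The standard results that we use are collected in the Appendix.

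\section{The fast stochastic volatility problem}\label{s2}
\subsection{The model}
Write $y=(y',y'')\in\R^{m_1}\times\R^{m_2}$, where $m_1+m_2=m$ and either $m_i$ may be zero. All the coefficients are $\Z^{m_1}$-periodic in $y'$, and functions of $y$ are regarded as functions on $\Y:=\T^{m_1}\times\R^{m_2}$. Set
\[
V(y):=|y''|^2,\quad \jy:=\sqrt{1+V(y)},\quad a:=\tau\tau^T,\quad L_x:=\tr(a(x,y)D^2_y)+b(x,y)\cdot D_y .
\]
The following assumptions are in force throughout, with constants $K,\nu>0$.
\begin{itemize}
\item[(A1)] $f,\phi,\sigma,\tau$ are bounded and Lipschitz continuous in $(x,y)$.
\item[(A2)] $a\ge\nu I$.
\item[(A3)] $|b|\le K\jy$, \ $b\cdot DV\le K-\nu V$, and
\[
|b(x,y)-b(z,\tilde y)|\le K|y-\tilde y|+K\jy|x-z|.
\]
\item[(A4)] $\delta\to0$ as $\eps\to0$. If $m_2\ge1$, then also $\delta/\eps\to0$.
\end{itemize}
The periodic case is $m_2=0$, and then $V\equiv0$. The parameter $\eps\in(0,1]$ may be restricted to a sequence. We denote by $C,c$ positive constants that depend only on the dimensions and on the bounds in (A1)--(A3). Further dependences are shown by subscripts or stated.

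We have $L_xV\le C-\nu V$ and $|\tau^TDV|^2\le CV$. Hence we can fix $\beta_0>0$ such that
\begin{equation}\label{lyap}
\beta L_xV+3\beta^2|\tau^TDV|^2\le\beta\Big(C-\frac\nu2V\Big)\qquad\text{for }0<\beta\le\beta_0 .
\end{equation}

\begin{lem}\label{tails}
For all initial points and all $t,R,s>0$:
\begin{itemize}
\item[(i)] $P(\sup_{t'\le t}|X_{t'}-x|\ge Ct+R)\le 2n\,e^{-R^2/(C\eps t)}$;
\item[(ii)] $E\,e^{\beta_0V(Y_t)}\le e^{\beta_0V(y)}+C$;
\item[(iii)] the stopping time $S:=\inf\{t\ge0:\eps V(Y_t)\le s\}$ satisfies
\[
\eps\log P(S>t)\le\beta_0\,\eps V(y)-\frac\eps\delta\,\beta_0t\Big(\frac\nu2s-C\eps\Big).
\]
\end{itemize}
\end{lem}
\begin{proof}
The drift of $X$ is bounded and its martingale part has quadratic variation at most $C\eps t$. So (i) is the exponential martingale inequality. By \eqref{lyap},
\[
L_xe^{\beta_0V}\le\beta_0\Big(C-\frac\nu2V\Big)e^{\beta_0V}\le C'-e^{\beta_0V}.
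\]
The last bound and It\^o's formula give (ii). The first one shows that
\[
\exp\Big(\beta_0V(Y_t)+\frac\eps\delta\beta_0\int_0^t\big(\tfrac\nu2V(Y_{t'})-C\big)dt'\Big)
\]
is a supermartingale, which gives (iii).
\end{proof}

We will also use an elementary remark. If $|Z|,|Z'|\le A$, and $|Z-Z'|\le\eta$ outside an event of probability at most $e^{-2A/\eps}$, then
\begin{equation}\label{negl}
\big|\eps\log Ee^{Z/\eps}-\eps\log Ee^{Z'/\eps}\big|\le\eta+\eps\log2 .
\end{equation}
Indeed $Ee^{Z/\eps}\le e^{\eta/\eps}Ee^{Z'/\eps}+e^{-A/\eps}\le2e^{\eta/\eps}Ee^{Z'/\eps}$, and symmetrically.

\subsection{The logarithmic transform}
For $\kappa>0$, $x,p\in\R^n$ and $\psi\in C^2(\Y)$ put
\[
\F^{x,p}_\kappa[\psi]:=\kappa L_x\psi+|\tau^TD\psi+\sigma^Tp|^2+f\cdot p,\qquad U_{x,p}:=|\sigma^Tp|^2+f\cdot p,
\]
with the coefficients evaluated at $(x,y)$. The operator $\F$ is jointly convex in $(p,\psi)$. By \eqref{lyap},
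\begin{equation}\label{barrier}
\pm\F^{x,p}_\kappa[\pm\beta\kappa V]\le\beta\kappa^2\Big(C-\frac\nu2V\Big)+C(1+|p|^2),\qquad 0<\beta\le\beta_0 .
\end{equation}
We write $\chi:=\beta_0\kappa V$.

The function $v^\eps$ is continuous, $|v^\eps|\le\|h\|_\infty$, and $e^{v^\eps/\eps}$ is a viscosity solution of the Kolmogorov equation of \eqref{sys}; see \cite{FS}. We only need the following consequence. Let $\varphi$ be smooth and $\psi\in C^2(\Y)$. At a local maximum point of $v^\eps-\varphi(t,x)-\sqrt\delta\,\psi(y)$ with $t>0$,
\begin{equation}\label{visc}
\varphi_t\le\F^{x,D\varphi}_{\kappa(\eps)}[\psi](y)+\eps\big(\tr(\sigma\sigma^TD^2\varphi)+\phi\cdot D\varphi\big).
\end{equation}
The reverse inequality holds at a local minimum point.

\section{The critical case: \texorpdfstring{$0<\kappa<\infty$}{}}\label{s3}
In this section $\kappa>0$ is arbitrary. All the constants are independent of $\kappa$, which will be essential in the subcritical case.

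\subsection{The effective Hamiltonian}
Call a function $w$ on $\Y$ \emph{subquadratic} if $|w|-\beta V$ is bounded above for every $\beta>0$. Set
\[
M(y):=1+|p|+\kappa\jy .
\]
For fixed $\kappa$, ergodic problems like \eqref{cell} are well understood \cite{KSh,Ic,G}. We give a proof in order to keep track of the constants.

\begin{prop}\label{cellprop}
For each $\kappa,x,p$ there is a unique constant $\bar H_\kappa(x,p)$ such that $\F^{x,p}_\kappa[w]=\bar H_\kappa(x,p)$ has a subquadratic solution $w\in C^2(\Y)$. There is such a solution, called the corrector, with $w(0)=0$ and
\begin{equation}\label{grad}
|Dw|\le CM,\qquad |w|\le\beta\kappa V+C_\beta\frac{(1+|p|+\kappa)^2}{\kappa}\quad(0<\beta\le\beta_0).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] if $\psi\in C^2(\Y)$ has subquadratic negative part and $\F^{x,p}_\kappa[\psi]\le\gamma$ on $\Y$, then $\bar H_\kappa(x,p)\le\gamma$;
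\item[(b)] $\bar H_\kappa(x,p)$ is convex in $p$, continuous in $\kappa$, and lies between $\inf U_{x,p}$ and $\sup U_{x,p}$.
\end{itemize}
\end{prop}
\begin{proof}
We drop $x,p,\kappa$ from the notation. For $\lambda>0$, the substitution $\Phi=e^{w_\lambda/\kappa}$ turns the equation $\lambda w_\lambda=\F[w_\lambda]$ into
\begin{equation}\label{HC}
\kappa^2L\Phi+2\kappa\,\tau\sigma^Tp\cdot D\Phi+(U-\lambda\kappa\log\Phi)\Phi=0 .
\end{equation}
The constants $e^{\inf U/(\lambda\kappa)}$ and $e^{\sup U/(\lambda\kappa)}$ are a subsolution and a supersolution. Monotone iteration on $\T^{m_1}\times B_R$, followed by interior estimates as $R\to\infty$, gives a solution $w_\lambda\in C^2(\Y)$ with $\inf U\le\lambda w_\lambda\le\sup U$.

Fix $y_0$ and let $\ell=\kappa/M(y_0)\le1$. Rescale $B_\ell(y_0)$ to the unit ball and divide \eqref{HC} by $M(y_0)^2$. We get a linear equation with diffusion matrix $a$, drift $(\kappa b+2\tau\sigma^Tp)/M(y_0)$ and potential $(U-\lambda w_\lambda)/M(y_0)^2$. These are bounded by $C$. Lemma \ref{harnack} gives $|D\Phi(y_0)|\le C\Phi(y_0)/\ell$, that is, $|Dw_\lambda|\le CM$.

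Let $y_1$ be a maximum point of $\pm w_\lambda-\beta\kappa V$. At $y_1$ we have $\pm\lambda w_\lambda\le\pm\F[\pm\beta\kappa V]$, so \eqref{barrier} gives $\kappa\langle y_1\rangle\le C_\beta(1+|p|+\kappa)$. We integrate the gradient bound along a segment from $0$ to $y_1$ of length at most $C\langle y_1\rangle$ and find
\[
\pm(w_\lambda-w_\lambda(0))-\beta\kappa V\le|w_\lambda(y_1)-w_\lambda(0)|\le C_\beta(1+|p|+\kappa)^2/\kappa .
\]
By interior estimates, along a sequence $\lambda\to0$ the functions $w_\lambda-w_\lambda(0)$ converge in $C^2_{\rm loc}$, and $\lambda w_\lambda$ converges to a constant $\bar H\in[\inf U,\sup U]$. The limit $w$ satisfies $\F[w]=\bar H$ and \eqref{grad}.

Now let $w$ be any subquadratic solution, with constant $\bar H$, and let $\psi$ be as in (a). For $0<\theta<1$ the function $w-(1-\theta)\psi-\theta\chi$ has a maximum point. There, by convexity,
\[
\bar H\le\F[(1-\theta)\psi+\theta\chi]\le(1-\theta)\gamma+\theta\sup\F[\chi].
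\]
Letting $\theta\to0$ we obtain (a), and with it the uniqueness of $\bar H$. Convexity in $p$ follows by applying (a) to convex combinations of correctors. Continuity in $\kappa$ follows from \eqref{grad}, interior estimates and uniqueness.
\end{proof}

The same scaling gives $\kappa|D^2w|\le CM^2$. This is too weak when $\sigma$ degenerates, because $\bar H_\kappa$ may then be much smaller than $|p|^2$. The next estimate is the one we need.

\begin{lem}\label{hess}
Let $w$ be the corrector at $(x,p)$ and $u:=\tau^TDw+\sigma^Tp$. Then
\[
\kappa|D^2w|\le C\big(|u|^2+|\bar H_\kappa(x,p)|+|p|+\kappa\jy M\big)\qquad\text{on }\Y .
\]
\end{lem}
\begin{proof}
Fix $y_0$. Let $R^2$ be the value at $y_0$ of the expression in brackets, and put
\[
\xi=Dw(y_0),\qquad \ell=\kappa/R,\qquad g(y)=\tau(x,y)^T\xi+\sigma(x,y)^Tp .
\]
Then $\kappa\langle y_0\rangle\le R$, $\ell\le1$ and $\ell M(y_0)\le R$. The function $\Phi=\exp((w-\xi\cdot y)/\kappa)$ on $\R^m$ solves
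\[
\kappa^2L_x\Phi+2\kappa\,\tau g\cdot D\Phi+\big(|g|^2+\kappa b\cdot\xi+f\cdot p-\bar H_\kappa\big)\Phi=0 .
\]
By \eqref{grad}, $g$ has Lipschitz constant at most $CM(y_0)$. Also $g(y_0)=u(y_0)$. Hence $|g|\le CR$ on $B_\ell(y_0)$. Rescale this ball to the unit ball and divide the equation by $R^2$. The drift and the potential become
\[
\frac{\kappa b+2\tau g}{R}\qquad\text{and}\qquad\frac{|g|^2+\kappa b\cdot\xi+f\cdot p-\bar H_\kappa}{R^2}.
\]
Both are bounded by $C$ and have Lipschitz constant at most $C$ in the new variable. Lemma \ref{harnack} gives $|D^2\Phi(y_0)|\le C\Phi(y_0)/\ell^2$. Since $D\Phi(y_0)=0$, we have $D^2w=\kappa D^2\Phi/\Phi$ at $y_0$, and the claim follows.
\end{proof}

\subsection{Dependence on the slow variable}
The following lemma gives strict supersolutions of the perturbed cell problem for $\theta>0$, and strict subsolutions for $\theta<0$.

\begin{lem}\label{pert}
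Let $w$ be the corrector at $(z,p)$ and $\bar H=\bar H_\kappa(z,p)$. Let $0<|\theta|\le\frac12$ and $\psi=(1-\theta)w+\theta\chi$. If $r:=|x-z|\le c|\theta|$ and $q=(1-\theta)p+e$ with $e\in\R^n$, then
\begin{equation}\label{perteq}
\frac{\F^{x,q}_\kappa[\psi]-(1-\theta)\bar H}{\theta}\le C\Big(1+\kappa^2+\frac{r|\bar H|}{|\theta|}+\frac{r^2|p|^2+|e|^2}{\theta^2}\Big)-c\kappa^2V .
\end{equation}
\end{lem}
\begin{proof}
Subscripts show the point, $x$ or $z$, at which a coefficient is frozen. Let $u=\tau_z^TDw+\sigma_z^Tp$. Then $\tau_x^TD\psi+\sigma_x^Tq=(1-\theta)u+\theta g$, where
\[
g=\tau_x^TD\chi+\frac{g_1}{\theta},\qquad g_1=(1-\theta)\big[(\tau_x-\tau_z)^TDw+(\sigma_x-\sigma_z)^Tp\big]+\sigma_x^Te .
\]
By \eqref{grad}, $|g_1|\le C(rM+|e|)$. For every real $\theta$,
\[
|(1-\theta)u+\theta g|^2=(1-\theta)|u|^2+\theta|g|^2-\theta(1-\theta)|u-g|^2 .
\]
Using the equation for $w$, we see that the left-hand side of \eqref{perteq} equals $T_1+T_2/\theta$, with
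\begin{align*}
T_1&=\kappa L_x\chi+|g|^2-(1-\theta)|u-g|^2,\\
T_2&=(1-\theta)\big[\kappa(L_x-L_z)w+(f_x-f_z)\cdot p\big]+f_x\cdot e .
\end{align*}
Put $t=r/|\theta|$, $k=\kappa\jy$ and $N=1+|p|$, so that $M=N+k$. We have $(1-\theta)|u-g|^2\ge\frac14|u|^2-\frac12|g|^2$. With \eqref{lyap} and $c_1=\beta_0\nu/2$ this gives
\[
T_1\le C\kappa^2-c_1k^2-\tfrac14|u|^2+C\big(t^2N^2+t^2k^2+|e|^2/\theta^2\big).
\]
By Lemma \ref{hess}, \eqref{grad} and (A3),
\[
|T_2/\theta|\le Ct\big(|u|^2+|\bar H|+|p|+kN+k^2\big)+C|e|/|\theta| .
\]
Now $CtkN\le\frac{c_1}{4}k^2+C't^2N^2$. Moreover $t|p|\le1+t^2|p|^2$ and $|e|/|\theta|\le1+|e|^2/\theta^2$. If $t$ is smaller than a constant, the remaining positive multiples of $|u|^2$ and $k^2$ are absorbed by $-\frac14|u|^2-\frac{c_1}{4}k^2$.
\end{proof}

\begin{defn}
A function $H$ on $\R^n\times\R^n$ is \emph{admissible} if it is convex in $p$ and there are constants $A$ and $r_\theta>0$ $(0<\theta\le\frac14)$ with the following properties. First,
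\[
-A|p|\le H(x,p)\le A(|p|+|p|^2).
\]
Second, for all $p,q$, all $0<\theta\le\frac14$ and all $x,z$ with $|x-z|\le r_\theta$,
\begin{equation}\label{S}
H(x,q)\le(1-\theta)H(z,p)+A\theta+\frac A\theta\big(|x-z|^2|p|^2+|q-(1-\theta)p|^2\big).
\end{equation}
\end{defn}

For bounded $p,q$, \eqref{S} bounds $H(x,q)-H(z,p)$ by a constant times
\[
\theta+(|x-z|^2+|q-p|^2)/\theta .
\]
So admissible functions are continuous. By the Arzel\`a--Ascoli theorem, those with given constants form a compact set for locally uniform convergence.

\begin{prop}\label{adm}
For each $\kappa_1>0$, the functions $\bar H_\kappa$, $0<\kappa\le\kappa_1$, are admissible with the same constants.
\end{prop}
\begin{proof}
Only \eqref{S} remains to be proved. Let $C_1$ be the constant $C$ in \eqref{perteq} and put $\theta_1=\theta+C_1r$. If $r/\theta$ is smaller than a constant, then $\theta_1\le2\theta$ and Lemma \ref{pert} applies with $\theta_1$. Proposition \ref{cellprop}(a) gives, with $\bar H=\bar H_\kappa(z,p)$,
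\[
\bar H_\kappa(x,q)\le(1-\theta_1)\bar H+C_1r|\bar H|+C\theta(1+\kappa^2)+\frac C\theta\big(r^2|p|^2+|q-(1-\theta_1)p|^2\big).
\]
Since $|\bar H|\le\bar H+C|p|$, the first two terms add up to at most $(1-\theta)\bar H+Cr|p|$. We conclude by using $r|p|\le\theta+r^2|p|^2/\theta$ and $|q-(1-\theta_1)p|\le|q-(1-\theta)p|+C_1r|p|$.
\end{proof}

\subsection{Comparison principle}
\begin{thm}\label{comp}
Let $H$ be admissible. Let $u$ be a bounded upper semicontinuous function and $v$ a bounded lower semicontinuous function on $[0,\infty)\times\R^n$. Suppose that they are, respectively, a viscosity subsolution and a viscosity supersolution of $v_t=H(x,Dv)$ for $t>0$. If $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$.
\end{thm}
\begin{proof}
Otherwise $\sup(u-v-\gamma t)>0$ for some $\gamma>0$. Fix $\theta\le\frac14$ so small that $2A\theta<\gamma$ and
\[
\sup\big(u-(1-\theta)v-\gamma t-\theta\log(1+|x|^2)\big)>\theta\|v\|_\infty .
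\]
This supremum is attained, and not at $t=0$. For $\eta>0$ let $(t,x,s,z)$ maximise
\[
u(t,x)-(1-\theta)v(s,z)-\gamma t-\theta\log(1+|x|^2)-\frac{|x-z|^2+|t-s|^2}{2\eta}.
\]
By the usual argument \cite[Lemma 3.1]{CIL}, $|x-z|^2/\eta\to0$ as $\eta\to0$, and $t,s>0$ for small $\eta$. Put
\[
p=\frac{x-z}{(1-\theta)\eta},\qquad q=(1-\theta)p+\frac{2\theta x}{1+|x|^2}.
\]
The viscosity inequalities are $\gamma+(t-s)/\eta\le H(x,q)$ and $(t-s)/\eta\ge(1-\theta)H(z,p)$. We have $|x-z||p|\to0$ and $|q-(1-\theta)p|\le\theta$. So \eqref{S} gives $\gamma\le2A\theta$ in the limit, a contradiction.
\end{proof}

For an admissible $H$ let $\bar L(x,\zeta):=\sup_p\{p\cdot\zeta-H(x,p)\}$. This function takes values in $[0,\infty]$, is lower semicontinuous, is convex in $\zeta$, and satisfies $\bar L\ge c_A|\zeta|^2-C_A$.

\begin{prop}\label{control}
For $h\in BC(\R^n)$, the unique bounded continuous viscosity solution of $v_t=H(x,Dv)$, $v(0,\cdot)=h$, is
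\begin{equation}\label{value}
v(t,x)=\sup\Big\{h(\xi(t))-\int_0^t\bar L(\xi,\dot\xi)\,ds\ :\ \xi\in AC([0,t]),\ \xi(0)=x\Big\}.
\end{equation}
If $h\in C_c^\infty(\R^n)$, then $(v(t,x)-h(x))/t\to H(x,Dh(x))$ as $t\to0$.
\end{prop}
\begin{proof}
Define $v$ by \eqref{value}. For smooth $\varphi$ and any path $\xi$, Fenchel's inequality gives
\begin{equation}\label{fenchel}
\varphi(t-s,\xi(s))-\int_0^s\bar L(\xi,\dot\xi)\,ds'\le\varphi(t,\xi(0))+\int_0^s\big(H(\cdot,D\varphi)-\varphi_t\big)(t-s',\xi(s'))\,ds'.
\end{equation}
Equality holds if $\dot\xi(s')\in\partial_pH(\xi(s'),D\varphi(t-s',\xi(s')))$ almost everywhere. The right-hand side of this inclusion is upper semicontinuous and locally bounded, with non-empty compact convex values. So the inclusion has solutions, on a time interval that is locally uniform in $(t,\xi(0))$ \cite[Chapter 2]{AC}.

Taking $\varphi=0$ we get paths of zero action and bounded speed, defined for all times. Hence $|v|\le\|h\|_\infty$, and we may restrict \eqref{value} to paths of action at most $2\|h\|_\infty+1$. These satisfy $|\xi(s)-x|\le C_{A,h}\sqrt s$ for $s\le1$. It follows that the semicontinuous envelopes $v^*$ and $v_*$ equal $h$ at $t=0$. The last assertion follows from \eqref{fenchel} with $\varphi=h$.

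By concatenation of paths,
\[
v(t,x)=\sup_\xi\Big\{v(t-s,\xi(s))-\int_0^s\bar L(\xi,\dot\xi)\,ds'\Big\}\qquad(0<s<t).
\]
Suppose that $v^*-\varphi$ has local maximum $0$ at $(\bar t,\bar x)$, with $\bar t>0$. Take $(t_j,x_j)\to(\bar t,\bar x)$ such that $v(t_j,x_j)\to v^*(\bar t,\bar x)$. For small $s$, insert almost optimal paths from $(t_j,x_j)$ in the last formula and use $v\le\varphi$ and \eqref{fenchel}. As $j\to\infty$ we get $\sup(H(\cdot,D\varphi)-\varphi_t)\ge0$, where the supremum is over an $O(\sqrt s)$-neighbourhood of $(\bar t,\bar x)$. So $v^*$ is a subsolution. The same argument with solutions of the inclusion shows that $v_*$ is a supersolution. Theorem \ref{comp} now gives continuity and uniqueness.
\end{proof}

\section{The supercritical case: \texorpdfstring{$\kappa\to\infty$}{}}\label{s4}
Let $\mu_x$ be the invariant probability measure of $L_x$ on $\Y$ (Lemma \ref{erg}), and define
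\[
\bar H_\infty(x,p):=\int_\Y\big(|\sigma(x,y)^Tp|^2+f(x,y)\cdot p\big)\,d\mu_x(y).
\]

\subsection{The effective Hamiltonian}
\begin{lem}\label{supercorr}
Fix $z,p$, $\eta>0$ and a sign $\pm$. There are $g\in C^2(\Y)$ with compact support and $\theta,r_0,c_0,C_0>0$ such that $\psi=(g\pm\theta V)/\kappa$ satisfies
\[
\pm\big(\F^{x,q}_\kappa[\psi]-\bar H_\infty(z,p)\big)\le\eta+C_0(|q-p|+|q-p|^2)-c_0V
\]
for all large $\kappa$, all $x$ with $|x-z|\le r_0$, and all $q$. Moreover $\bar H_\kappa\to\bar H_\infty$ pointwise as $\kappa\to\infty$.
\end{lem}
\begin{proof}
Constants may depend on $p$ in this proof. By Lemma \ref{erg} there is $g_0$ with $L_zg_0+U_{z,p}=\bar H_\infty(z,p)$, $|g_0|\le C\jy$ and $|Dg_0|\le C\jy^2$. Let $g=\zeta(y''/R)g_0$, where $\zeta$ is a smooth cut-off function equal to $1$ on the unit ball. Then
\[
|L_zg+U_{z,p}-\bar H_\infty(z,p)|\le C\jy\,1_{\{|y''|\ge R\}}\le C\jy^2/R .
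\]
For $\theta\le1\le\kappa$ we have $|D\psi|\le C_R\jy/\kappa$. Therefore
\[
\big||\tau^TD\psi+\sigma^Tq|^2-|\sigma^Tq|^2\big|\le C_R(\jy^2+|q|^2)/\kappa .
\]
Since $|(L_x-L_z)g|\le C_R|x-z|$, the quantity to be estimated is at most
\[
\theta(C-\nu V)+\Big(\frac CR+\frac{C_R}{\kappa}\Big)\jy^2+C_R\big(|x-z|+|q-p|+|q-p|^2\big).
\]
We choose $\theta$ small, then $R$ large, then $r_0$ small and $\kappa$ large.

For the last assertion take $(x,q)=(z,p)$ and let $w$ be the corrector of $\bar H_\kappa(z,p)$. The function $\pm(w-\psi)$ has a maximum point. Evaluating there, we get $\pm(\bar H_\kappa-\bar H_\infty)(z,p)\le\eta$ for large $\kappa$.
\end{proof}

\subsection{Comparison principle}
We show that Theorem \ref{comp} applies to $\bar H_\infty$. The difficulty is that the density of $\mu_x$ with respect to $\mu_z$ need not be bounded. We use a coupling with an added drift, in the spirit of \cite{HMS}.

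\begin{lem}\label{coupling}
For $0<\theta\le1$ there is $r_\theta>0$ with the following property. If $r=|x-z|\le r_\theta$ and $g:\Y\to\R^d$ is $1$-Lipschitz with $|g|\le1$, then
\[
\mu_x(|g|^2)\le(1+\theta)^2\mu_z(|g|^2)+Cr^2/\theta .
\]
\end{lem}
\begin{proof}
Let $Y_0=Z_0$ have law $\mu_x$, lifted to $\R^m$, and solve
\begin{align*}
dY&=b(x,Y)\,dt+\sqrt2\,\tau(x,Y)\,dW,\\
dZ&=\big(b(z,Z)+N(Y-Z)\big)dt+\sqrt2\,\tau(z,Z)\,dW .
\end{align*}
Put $\Delta=Y-Z$. By It\^o's formula and Young's inequality, the drift of $|\Delta|^4$ is at most $(C-4N)|\Delta|^4+Cr^4\langle Y\rangle^4$. Fix $N$ large. Since $Y$ is stationary on $\Y$, we obtain $E|\Delta_t|^4\le Cr^4$ for all $t$.

Let $\gamma=2^{-1/2}N(\tau^Ta^{-1})(z,Z)\Delta$ and $A_t=\int_0^t|\gamma|^2$, and let $S$ be the first time at which $A_t=1$. For $T>0$ put
\[
\mathcal E=\exp\Big(-\int_0^{T\wedge S}\gamma\,dW-\tfrac12A_{T\wedge S}\Big),\qquad G=\{A_T<1,\ (1+\theta)\mathcal E\ge1\}.
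\]
The event $G$ occurs if $A_T<\theta/2$ and the stochastic integral has modulus less than $\theta/4$. We have $EA_T^2\le CT^2r^4$. So the Markov and Burkholder inequalities give $P(G^c)\le C\theta^{-4}T^2r^4$.

By Girsanov's theorem, under the measure $\mathcal E\,dP$ the process $Z$ coincides up to time $T\wedge S$ with a diffusion of generator $L_z$ and initial law $\mu_x$. By Lemma \ref{erg},
\[
E|g(Z_T)|^2\le(1+\theta)E\big[\mathcal E|g(Z_T)|^2;G\big]+P(G^c)\le(1+\theta)\mu_z(|g|^2)+Ce^{-cT}+C\theta^{-4}T^2r^4 .
\]
Take $T=(2/c)\log(1/r)$. For $r\le r_\theta$ the last two terms add up to at most $Cr^2$. Finally,
\[
\mu_x(|g|^2)=E|g(Y_T)|^2\le(1+\theta)E|g(Z_T)|^2+(1+1/\theta)E|\Delta_T|^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{adminf}
$\bar H_\infty$ is admissible.
\end{prop}
\begin{proof}
Convexity and the growth bounds are clear. Let $r=|x-z|$ and $q=(1-\theta)p+e$. Pointwise on $\Y$,
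\[
|\sigma_x^Tq|^2\le(1+\theta/3)(1-\theta)^2|\sigma_z^Tp|^2+\frac C\theta(r^2|p|^2+|e|^2).
\]
Apply Lemma \ref{coupling}, with $\theta/3$ in place of $\theta$, to $g=\sigma_z^Tp/(C|p|)$. Since $(1+\theta/3)^3(1-\theta)\le1$, we obtain \eqref{S} for the quadratic part of $\bar H_\infty$.

For the linear part let $\bar f(x)=\mu_x(f_x)$, and let $g$ solve $L_zg=\bar f(z)-f_z$ as in Lemma \ref{erg}. Since $\mu_x(L_xg)=0$,
\[
|\mu_x(f_z)-\bar f(z)|=|\mu_x((L_x-L_z)g)|\le Cr\,\mu_x(\jy^3)\le Cr .
\]
So $\bar f$ is bounded and Lipschitz, and
\[
\bar f(x)\cdot q-(1-\theta)\bar f(z)\cdot p\le C(r|p|+|e|)\le C\theta+\frac C\theta(r^2|p|^2+|e|^2).\qedhere
\]
\end{proof}

\section{The subcritical case: \texorpdfstring{$\kappa\to0$}{}}\label{s5}
In this section $(x,p)$ is fixed, constants may depend on $p$, and $\kappa\le1$.

\subsection{A first order problem}
We drop the diffusion from the cell problem but keep the drift. For $\kappa\ge0$ put
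\[
\G_\kappa(y,\xi):=\kappa b\cdot\xi+|\tau^T\xi+\sigma^Tp|^2+f\cdot p,\qquad
\Lambda_\kappa(x,p):=\inf_\psi\esssup_{y\in\Y}\G_\kappa(y,D\psi(y)),
\]
where $\psi$ ranges over the locally Lipschitz functions on $\Y$. Let $N(y)=1+\kappa\jy$. We have $|\Lambda_\kappa|\le C$: take $\psi=0$ for the upper bound, and use $\G_\kappa\ge-CN^2$ for the lower one. An upper bound $\G_\kappa(y,D\psi)\le C$ implies $|D\psi|\le C'N$.

Since $D^2\chi\ge0$, \eqref{barrier} gives
\[
\G_\kappa(y,D\chi)\le\F^{x,p}_\kappa[\chi]\le C-cN^2 .
\]
Consider $(1-\theta)\psi+\theta\chi$ with $\theta$ a suitable multiple of $\eta$. By convexity we get, for $|\gamma|\le C$ and small $\eta>0$,
\begin{equation}\label{absorb}
\G_\kappa(y,D\psi)\le\gamma+\eta N^2\ \text{ a.e.}\quad\Longrightarrow\quad\Lambda_\kappa\le\gamma+C\eta .
\end{equation}
By Proposition \ref{cellprop}(a), the same implication holds with $\F_\kappa^{x,p}[\psi]$ and $\bar H_\kappa$ in place of $\G_\kappa$ and $\Lambda_\kappa$, provided that $\psi$ is $C^2$ and bounded below.

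\begin{prop}\label{first}
$|\bar H_\kappa(x,p)-\Lambda_\kappa(x,p)|\le C\sqrt\kappa$.
\end{prop}
\begin{proof}
We may assume that $\kappa>0$ is small. Let $J$ be a standard mollifier at scale $\sqrt\kappa$. The function $\G_\kappa$ is convex in $\xi$ and has Lipschitz constant at most $C(1+|\xi|^2)$ in $y$. If $|D\psi|\le CN$, Jensen's inequality therefore gives
\begin{equation}\label{moll}
\G_\kappa(\cdot,D(\psi*J))\le\G_\kappa(\cdot,D\psi)*J+C\sqrt\kappa\,N^2 .
\end{equation}

For the corrector $w$ we have $\G_\kappa(\cdot,Dw)=\bar H_\kappa-\kappa\tr(aD^2w)$. One integration by parts and \eqref{grad} give $\kappa|\tr(aD^2w)*J|\le C\sqrt\kappa\,N$. So \eqref{moll} and \eqref{absorb} yield $\Lambda_\kappa\le\bar H_\kappa+C\sqrt\kappa$.

Conversely, take $\psi$ with $\G_\kappa(y,D\psi)\le\gamma:=\Lambda_\kappa+\kappa$ almost everywhere. The function $\chi$ satisfies the same inequality outside a compact set. Choose $A$ so that $\psi>\chi-A$ on that set and replace $\psi$ by $\max(\psi,\chi-A)$. Thus we may assume that $\psi$ is bounded below. Since $\kappa|D^2(\psi*J)|\le C\sqrt\kappa\,N$, \eqref{moll} gives $\F^{x,p}_\kappa[\psi*J]\le\gamma+C\sqrt\kappa\,N^2$. Hence $\bar H_\kappa\le\Lambda_\kappa+C\sqrt\kappa$.
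\end{proof}

\subsection{The effective Hamiltonian}
We say that the coefficients have \emph{radial limits} if $m_1=0$ and, for every $x$, the functions
\[
f(x,\lambda y),\quad\sigma(x,\lambda y),\quad\tau(x,\lambda y),\quad b(x,\lambda y)/\lambda
\]
converge as $\lambda\to+\infty$, uniformly for $|y|=1$. The limits $\hat f,\hat\sigma,\hat\tau,\hat b$ then exist for all $y\ne0$. The first three are homogeneous of degree $0$ and the last one of degree $1$. We set
\[
\hat\G(y,\xi):=\hat b\cdot\xi+|\hat\tau^T\xi+\hat\sigma^Tp|^2+\hat f\cdot p,\qquad
\hat\Lambda(x,p):=\inf_\Psi\esssup_{y\in\R^m}\hat\G(y,D\Psi(y)),
\]
with $\Psi$ locally Lipschitz on $\R^m$.

\begin{prop}\label{sublim}
The limit $\bar H_0:=\lim_{\kappa\to0}\bar H_\kappa$ exists in each of the following cases.
\begin{itemize}
\item[(i)] If $m_2=0$, then $\bar H_0=\Lambda_0$.
\item[(ii)] If $\tau\sigma^T=0$, then $\bar H_0(x,p)=\sup_yU_{x,p}(y)$.
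\item[(iii)] If the coefficients have radial limits, then $\bar H_0=\max\{\Lambda_0,\hat\Lambda\}$.
\end{itemize}
\end{prop}
\begin{proof}
By Proposition \ref{first} it suffices to study $\Lambda_\kappa$.

(i) The drift $b$ and the gradients of almost optimal functions are bounded, so $|\Lambda_\kappa-\Lambda_0|\le C\kappa$.

(ii) The choice $\psi=0$ gives $\Lambda_\kappa\le\sup U_{x,p}$. On the other hand, $\G_\kappa(y,\xi)\ge U_{x,p}(y)-C\kappa^2\jy^2$ for all $\xi$.

(iii) As $\kappa\to0$ we have, uniformly in $\xi$ and in the indicated ranges of $y$,
\begin{equation}\label{two}
\begin{aligned}
|\G_\kappa(y,\xi)-\G_0(y,\xi)|&\le o(1)|\xi| &&\text{for }|y|\le\kappa^{-2/3},\\
|\G_\kappa(y,\xi)-\hat\G(\kappa y,\xi)|&\le o(1)(N^2+|\xi|^2) &&\text{for }|y|\ge\kappa^{-1/3}.
\end{aligned}
\end{equation}
Let $\Lambda_\kappa\to\gamma$ along a sequence, and take almost optimal functions $\psi_\kappa$ with $\psi_\kappa(0)=0$. Both $\psi_\kappa(y)$ and $\kappa\psi_\kappa(y/\kappa)$ are locally Lipschitz, uniformly in $\kappa$. Along a subsequence they converge locally uniformly to some $\psi$ and $\Psi$, and their gradients converge weakly. By \eqref{two} and convexity,
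\begin{equation}\label{inout}
\G_0(y,D\psi)\le\gamma,\qquad\hat\G(y,D\Psi)\le\gamma\qquad\text{a.e.}
\end{equation}
Hence $\liminf\Lambda_\kappa\ge\max\{\Lambda_0,\hat\Lambda\}$.

Conversely, fix $\gamma>\max\{\Lambda_0,\hat\Lambda\}$ and take $\psi,\Psi$ that satisfy \eqref{inout} and vanish at $0$. Put $\Psi_\kappa(y)=\Psi(\kappa y)/\kappa$. Then $|D\psi|\le C_\gamma$ and $|D\Psi_\kappa|\le C_\gamma N$. Let $\zeta$ equal $1$ for $|y|\le\kappa^{-1/3}$ and $0$ for $|y|\ge\kappa^{-2/3}$, and let it be affine in $\log|y|$ in between. In this annulus $|\psi|+|\Psi_\kappa|\le C_\gamma|y|$ and $|D\zeta|=3/(|y||\log\kappa|)$. So $\tilde\psi=\zeta\psi+(1-\zeta)\Psi_\kappa$ satisfies
\[
D\tilde\psi=\zeta D\psi+(1-\zeta)D\Psi_\kappa+O(1/|\log\kappa|),
\]
where the error term vanishes outside the annulus. By convexity and \eqref{two}, $\G_\kappa(y,D\tilde\psi)\le\gamma+o(1)N^2$. Now \eqref{absorb} gives $\limsup\Lambda_\kappa\le\gamma$.
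\end{proof}

In case (i) the correctors are uniformly Lipschitz, so along a subsequence they converge to a viscosity solution of $\G_0(y,Dw)=\Lambda_0$. For $f=0$ we thus recover the effective Hamiltonian of \cite{BCG}.

\subsection{An explicit formula and a counterexample}
If $m=m_2=1$, every continuous function of $y$ is a derivative. We can then minimise $\G_\kappa$ in $\xi$ pointwise, and we find
\begin{equation}\label{oned}
\Lambda_\kappa(x,p)=\sup_{y\in\R}\Big\{|\sigma^Tp|^2+f\cdot p-\frac{(2\tau\sigma^Tp+\kappa b)^2}{4\tau\tau^T}\Big\}.
\end{equation}
Consider the Ornstein--Uhlenbeck model with $n=m=m_2=1$, $d=2$ and
\begin{equation}\label{OU}
f=0,\quad b=-y,\quad\tau=(1,0),\quad\sigma=s(y)\big(\rho,\sqrt{1-\rho^2}\big),\quad0<|\rho|\le1 .
\end{equation}
We assume that $s$ is bounded and Lipschitz, that $\inf s>0$, and that $s(\lambda y)-s(y)\to0$ as $|y|\to\infty$, locally uniformly in $\lambda>0$.

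\begin{prop}\label{ouprop}
In this model, for $p\ne0$ and $\kappa\to0$,
\[
\bar H_\kappa(p)=p^2\max\Big\{(1-\rho^2)\sup s^2,\ s\Big(\frac{\sgn(\rho p)}{\kappa}\Big)^2\Big\}+o(1).
\]
In particular, $\bar H_\kappa(p)$ has no limit as $\kappa\to0$ if
\begin{equation}\label{bad}
s(y)=2+\sin\log\log(e+y^2).
\end{equation}
\end{prop}
\begin{proof}
Put $A=(1-\rho^2)p^2\sup s^2$ and $\bar s=s(\sgn(\rho p)/\kappa)$. By \eqref{oned} with $z=\kappa y$, $\Lambda_\kappa=\sup_zQ(z)$, where
\[
Q(z)=(1-\rho^2)p^2s(z/\kappa)^2+\rho p\,s(z/\kappa)z-z^2/4 .
\]
Taking $z=\kappa y$ with $y$ fixed gives $\liminf\Lambda_\kappa\ge A$. Let $R$ be large. We have $Q\le A+C/R$ if $|z|\le1/R$ or $\rho pz\le0$, and $Q\le0$ if $|z|\ge R$. In the remaining range $s(z/\kappa)=\bar s+o(1)$, so that
\[
Q(z)=p^2\bar s^2-(\rho p\bar s-z/2)^2+o(1).
\]
This range contains $z=2\rho p\bar s$. The formula now follows from Proposition \ref{first}.

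The function \eqref{bad} satisfies our assumptions. For it, the limit points of $\bar H_\kappa(p)/p^2$ fill the non-trivial interval $[\max\{9(1-\rho^2),1\},9]$.
\end{proof}

\begin{oss}
In this model $\Lambda_0=(1-\rho^2)p^2\sup s^2$. So putting $\kappa=0$ in the cell problem gives the wrong limit even for constant $s$, where $\bar H_\kappa=s^2p^2$.
\end{oss}

\section{The convergence result}\label{s6}
We say that $v^\eps\to v$ \emph{uniformly on the sets $Q^\eps_R$} if $\sup_{Q^\eps_R}|v^\eps-v|\to0$ for every $R>0$, where
\[
Q_R^\eps:=\{(t,x,y):\ 0\le t\le R,\ |x|\le R,\ \eps V(y)\le R\}.
\]
This implies locally uniform convergence on $[0,\infty)\times\R^n\times\R^m$.

\begin{thm}\label{main}
Assume {\rm(A1)--(A4)}. The following are equivalent as $\eps\to0$:
\begin{itemize}
\item[(a)] $\bar H_{\kappa(\eps)}$ converges pointwise to a function $\bar H$;
\item[(b)] $v^\eps$ converges pointwise for every $h\in BC(\R^n)$.
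\end{itemize}
If they hold, then $\bar H$ is admissible, and $v^\eps$ converges uniformly on the sets $Q^\eps_R$ to the unique bounded continuous viscosity solution of \eqref{HJ}. Moreover:
\begin{itemize}
\item[(i)] if $\kappa(\eps)\to\kappa_0\in(0,\infty]$, then {\rm(a)} holds with $\bar H=\bar H_{\kappa_0}$;
\item[(ii)] if $\kappa(\eps)\to0$, then {\rm(a)} holds if and only if $\Lambda_{\kappa(\eps)}$ converges pointwise, and in particular in the three cases of Proposition \ref{sublim};
\item[(iii)] {\rm(a)} fails for the model \eqref{OU}, \eqref{bad} with $\delta=\eps^\alpha$, for every $\alpha\in(1,2)$.
\end{itemize}
\end{thm}

We first work along a sequence $\eps_j\to0$, with corresponding values $\delta_j,\kappa_j$, of one of two types:
\begin{itemize}
\item[(I)] $\kappa_j$ is bounded and $\bar H_{\kappa_j}\to H$ locally uniformly; we put $\omega_j=\eps_j$;
\item[(II)] $\kappa_j\to\infty$; we put $H=\bar H_\infty$ and $\omega_j=\delta_j/\eps_j$.
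\end{itemize}
By Propositions \ref{adm} and \ref{adminf}, every sequence has a subsequence of one of these types, and $H$ is admissible. In both cases $\bar H_{\kappa_j}\to H$ pointwise.

\begin{lem}\label{tests}
Fix $z,p$, $\eta>0$ and a sign $\pm$. There are $r_0,c_0,C_0>0$ and, for large $j$, functions $\psi_j\in C^2(\Y)$ such that, uniformly on $\Y$,
\begin{equation}\label{t1}
c_0\omega_jV-o(1)\le\pm\sqrt{\delta_j}\,\psi_j\le C_0\omega_jV+o(1),
\end{equation}
and, for $|x-z|\le r_0$ and all $q$,
\begin{equation}\label{t2}
\pm\big(\F^{x,q}_{\kappa_j}[\psi_j]-H(z,p)\big)\le\eta+C_0(|q-p|+|q-p|^2)-c_0\frac{\eps_j}{\delta_j}\,\omega_jV .
\end{equation}
\end{lem}
\begin{proof}
In case (II) this is Lemma \ref{supercorr}, because $\sqrt{\delta_j}/\kappa_j=\omega_j=\eps_j/\kappa_j^2\to0$.

In case (I) take $\psi_j=(1-\theta)w_j+\theta\beta_0\kappa_jV$, where $w_j$ is the corrector at $(\kappa_j,z,p)$ and $\theta=\pm\theta_0$. Apply Lemma \ref{pert} with $e=q-p+\theta p$ and $r_0=c\theta_0$, and multiply \eqref{perteq} by $\theta_0$. This gives
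\[
\pm\big(\F^{x,q}_{\kappa_j}[\psi_j]-\bar H_{\kappa_j}(z,p)\big)\le C\theta_0(1+\kappa_j^2+|p|^2)+\frac{C}{\theta_0}|q-p|^2-c\theta_0\kappa_j^2V .
\]
Since $\kappa_j^2=\eps_j\omega_j/\delta_j$, we get \eqref{t2} for small $\theta_0$ and large $j$.

If $m_2=0$, the $w_j$ are uniformly bounded by the gradient estimate in \eqref{grad}, and \eqref{t1} is clear. Otherwise \eqref{grad} gives
\[
\sqrt{\delta_j}\,|w_j|\le\beta\eps_jV+O(\delta_j/\eps_j).
\]
Taking $\beta=\theta_0\beta_0/3$ and using (A4), we obtain \eqref{t1}.
\end{proof}

\begin{prop}\label{seq}
Along a sequence of type {\rm(I)} or {\rm(II)}, $v^{\eps_j}$ converges uniformly on the sets $Q^{\eps_j}_R$ to the solution $v$ of $v_t=H(x,Dv)$, $v(0,\cdot)=h$.
\end{prop}
\begin{proof}
Let $A=\|h\|_\infty$ and define the relaxed upper limit
\[
\bar v(t,x):=\lim_{s\downarrow0}\ \sup\big\{v^{\eps_j}(t',x',y):\ j\ge1/s,\ |t'-t|+|x'-x|\le s,\ \omega_jV(y)\le s\big\}.
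\]
Define $\underline v$ in the same way, with $\inf$ in place of $\sup$. These functions are bounded, and are upper and lower semicontinuous respectively.

\emph{Step 1: the initial condition.} By Lemma \ref{tails}(i), for each $\gamma>0$ there is $t_0\in(0,\gamma]$ such that, for all initial points and all $\eps\le1$,
\begin{equation}\label{short}
P\Big(\sup_{t\le t_0}|X_t-x|>\gamma\Big)\le\tfrac12e^{-2A/\eps}.
\end{equation}
By \eqref{negl} and the continuity of $h$, it follows that $\bar v(0,\cdot)=\underline v(0,\cdot)=h$.

\emph{Step 2: the equation.} Let $\varphi$ be smooth and let $\bar v-\varphi$ have a strict local maximum at $(\bar t,\bar x)$, with $\bar t>0$. Put $p=D\varphi(\bar t,\bar x)$, fix $\eta>0$, and take $\psi_j$ from Lemma \ref{tests} with $z=\bar x$ and the sign $+$. Let $B\subset\{t>0\}$ be a closed ball centred at $(\bar t,\bar x)$, of radius at most $r_0$, on which the maximum is strict. By \eqref{t1} the function
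\[
v^{\eps_j}-\varphi-\sqrt{\delta_j}\,\psi_j
\]
attains its maximum over $B\times\Y$ at some point $(t_j,x_j,y_j)$.

We may add to $\varphi$ a large multiple of $|t-\bar t|^2+|x-\bar x|^2$, independent of $j$. Since $|v^{\eps_j}|\le A$, \eqref{t1} then forces $(t_j,x_j)$ to lie in the interior of $B$ for large $j$. By \eqref{visc} and \eqref{t2}, with $q_j=D\varphi(t_j,x_j)$,
\begin{equation}\label{key}
\varphi_t(t_j,x_j)+c_0\frac{\eps_j}{\delta_j}\,\omega_jV(y_j)\le H(\bar x,p)+\eta+C_0(|q_j-p|+|q_j-p|^2)+O(\eps_j).
\end{equation}
The right-hand side is bounded. Hence $\omega_jV(y_j)\to0$ by (A4), and $\sqrt{\delta_j}\,\psi_j(y_j)\to0$ by \eqref{t1}.

Pass to a subsequence along which there are points $(t_j',x_j')\to(\bar t,\bar x)$ and $y_j'$ with $\omega_jV(y_j')\to0$ and $v^{\eps_j}(t_j',x_j',y_j')\to\bar v(\bar t,\bar x)$. Compare the values at these points with the maximum. We find that every limit point of $(t_j,x_j)$ maximises $\bar v-\varphi$ on $B$. So $(t_j,x_j)\to(\bar t,\bar x)$, and \eqref{key} gives $\varphi_t(\bar t,\bar x)\le H(\bar x,p)+\eta$. As $\eta$ is arbitrary, $\bar v$ is a subsolution. The same argument with minima and the sign $-$ shows that $\underline v$ is a supersolution.

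By Theorem \ref{comp}, $\bar v=\underline v=v$. By compactness, for all $R,\eta>0$ there is $s>0$ such that, for large $j$,
\begin{equation}\label{near}
|v^{\eps_j}-v|\le\eta\qquad\text{when }t\le R,\ |x|\le R+1,\ \omega_jV(y)\le s .
\end{equation}

\emph{Step 3: distant initial points.} If $m_2=0$ we are done. We are also done in case (II), where $\omega_j/\eps_j\to0$. So assume that $m_2\ge1$ and $\omega_j=\eps_j$, and write $\eps=\eps_j$.

Choose $\gamma\le1$ so that $v$ varies by at most $\eta$ over distances $2\gamma$ in $[0,R]\times\bar B_{R+1}$, and take $t_0$ as in \eqref{short}. Let $(t,x,y)\in Q^\eps_R$. Let $S$ be the stopping time of Lemma \ref{tails}(iii), and put $S'=S\wedge t$. By the strong Markov property,
\[
v^\eps(t,x,y)=\eps\log Ee^{Z/\eps},\qquad Z=v^\eps(t-S',X_{S'},Y_{S'}).
\]
On the event $\{S'\le t_0,\ |X_{S'}-x|\le\gamma\}$ we have $|Z-v(t,x)|\le2\eta$. This follows from \eqref{near} if $S'=S$, and from the initial condition if $S'=t$. By Lemma \ref{tails}(iii) and (A4), $\eps\log P(S>t_0)\to-\infty$ uniformly on $Q^\eps_R$. Together with \eqref{short} and \eqref{negl}, this gives $|v^\eps-v|\le2\eta+\eps\log2$ on $Q^\eps_R$ for large $j$.
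\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (a) holds, every sequence $\eps_j\to0$ has a subsequence of type (I) or (II) with $H=\bar H$. Proposition \ref{seq} then gives (b) and the stated convergence.

Suppose that (b) holds. The Hamiltonians of any two sequences of type (I) or (II) give the same solution $v$ for every $h$. By the last assertion of Proposition \ref{control} they coincide. Hence (a) holds.

Assertion (i) follows from Proposition \ref{cellprop}(b) and Lemma \ref{supercorr}. Assertions (ii) and (iii) follow from Propositions \ref{first}, \ref{sublim} and \ref{ouprop}.
\end{proof}

\section{The large deviation principle}\label{s7}
\begin{thm}\label{ldp}
Assume {\rm(A1)--(A4)}. Conditions {\rm(a)} and {\rm(b)} of Theorem \ref{main} are equivalent to:
\begin{itemize}
\item[(c)] for every $T>0$ and every initial point $(x_0,y_0)$, the laws of $X$ satisfy an LDP in $C([0,T];\R^n)$ with speed $1/\eps$ and a good rate function.
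\end{itemize}
When they hold, the rate function is
\[
I(\xi)=\begin{cases}\displaystyle\int_0^T\bar L(\xi,\dot\xi)\,dt&\text{if }\xi\in AC([0,T])\text{ and }\xi(0)=x_0,\\ +\infty&\text{otherwise},\end{cases}
\]
where $\bar L(x,\zeta)=\sup_p\{p\cdot\zeta-\bar H(x,p)\}$.
\end{thm}
\begin{proof}
Varadhan's lemma shows that (c) implies (b). Assume now (a). The functional $I$ has compact sublevel sets, by the quadratic lower bound on $\bar L$ and the lower semicontinuity theorem for convex integrands \cite{Io}.

\emph{Step 1: exponential tightness.} Let $A\ge2$ and $\ell_k=2^{-k}T$. For $k\ge1$ consider the event that, on some dyadic interval of length $\ell_k$, $X$ moves from its initial position by more than $C\ell_k+\sqrt{CAk\ell_k}$. By Lemma \ref{tails}(i) and the Markov property, its probability is at most $2n\,2^ke^{-Ak/\eps}$. The sum over $k$ is at most $Ce^{-A/\eps}$. The paths that start at $x_0$ and avoid all these events form a relatively compact set.

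\emph{Step 2: several times.} Let $\mathcal S_th$ denote the solution of \eqref{HJ} at time $t$. Suppose that the functions $h^\eps(x,y)$ are uniformly bounded and converge to $h\in BC(\R^n)$ uniformly on each set $\{|x|\le R,\ \eps V(y)\le R\}$. We claim that
\[
\eps\log E\,e^{h^\eps(X_t,Y_t)/\eps}\to\mathcal S_th(x)
\]
in the same sense. Indeed, given $R$ and $A$, Lemma \ref{tails}(i),(ii) provide $R'$ with the following property. For initial points in the set with parameter $R$ and for small $\eps$, the point $(X_t,Y_t)$ lies in the set with parameter $R'$ outside an event of probability $e^{-2A/\eps}$. So the claim follows from \eqref{negl} and Theorem \ref{main}.

Let $\Gamma(\xi)=\sum_{i=1}^kh_i(\xi(t_i))$, where $0<t_1<\dots<t_k\le T$ and $h_i\in BC(\R^n)$. By the Markov property and induction,
\[
\lim_{\eps\to0}\eps\log Ee^{\Gamma(X)/\eps}=\mathcal S_{t_1}\big(h_1+\mathcal S_{t_2-t_1}(h_2+\cdots)\big)(x_0)=\sup(\Gamma-I).
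\]
The last equality follows from \eqref{value}, since every path can be continued with zero action.

\emph{Step 3: the rate function.} By Step 1 and Lemma \ref{ldfacts}, every sequence $\eps_j\to0$ has a subsequence along which an LDP holds with some good rate function $I'$. By Varadhan's lemma and Step 2, $\sup(\Gamma-I')=\sup(\Gamma-I)$ for all $\Gamma$ as above. Fix a path $\xi_0$ and a dense sequence $(t_i)$ in $(0,T]$, and put
\[
\Gamma_k(\xi)=-k\sum_{i\le k}\min\{1,|\xi(t_i)-\xi_0(t_i)|\}.
\]
Since the sublevel sets are compact, $\sup(\Gamma_k-I')\to-I'(\xi_0)$ and $\sup(\Gamma_k-I)\to-I(\xi_0)$. Hence $I'=I$, and the LDP holds for the whole family.
\end{proof}

By the contraction principle, $X_t$ then satisfies an LDP with the good rate function $\inf\{I(\xi):\xi(t)=x\}$. This is the formula of \cite[Theorem 7.1]{BCG}, now valid without non-degeneracy of $\sigma$.

\section{Option pricing and asymptotic implied volatility}\label{s8}
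We describe the implied volatility in the subcritical regime for the model of Proposition \ref{ouprop}. Take $\phi=-s^2$, so that the price $e^{X_t}$ is a martingale, and let $\delta=\eps^\alpha$ with $1<\alpha<2$. Fix $t>0$ and a log-strike $k\ne x_0$. The implied volatility $\sigma_\eps$ is the volatility for which the Black--Scholes price, with maturity $\eps t$ and zero interest rate, equals $E(e^{X_t}-e^k)^+$.

\begin{cor}\label{iv}
Let $\iota=\sgn(\rho(k-x_0))$. As $\eps\to0$,
\[
\sigma_\eps^2=2\max\Big\{(1-\rho^2)\sup s^2,\ s\big(\iota\,\eps^{\alpha/2-1}\big)^2\Big\}+o(1).
\]
\end{cor}
\begin{proof}
It suffices to argue along sequences on which both $s(\pm1/\kappa)$ converge. By Proposition \ref{ouprop}, $\bar H(p)=\Sigma_\pm p^2$ for $\pm p\ge0$, where $\Sigma_\pm>0$ is the limit of the maximum in the statement when $\pm(k-x_0)>0$. By Theorem \ref{ldp}, $X_t$ satisfies an LDP with rate function $(x-x_0)^2/(4t\Sigma_\pm)$ for $\pm(x-x_0)\ge0$.

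Let $k>x_0$. For $\eta>0$ and $N>1$,
\[
\eta\,P(e^{X_t}>e^k+\eta)\le E(e^{X_t}-e^k)^+\le\big(Ee^{NX_t}\big)^{1/N}P(X_t\ge k)^{1-1/N}.
\]
The moment $Ee^{NX_t}$ stays bounded as $\eps\to0$. Letting $\eta\to0$ and $N\to\infty$ after $\eps\to0$, we get
\[
\eps\log E(e^{X_t}-e^k)^+\to-\frac{(k-x_0)^2}{4t\Sigma_+}.
\]
The Black--Scholes model with volatility $\varsigma$ is the case $s\equiv\varsigma/\sqrt2$, for which $\Sigma_+=\varsigma^2/2$. Its price is increasing in $\varsigma$, so $\sigma_\eps^2\to2\Sigma_+$. For $k<x_0$ we argue in the same way with puts, which have the same implied volatility by put--call parity.
\end{proof}

\begin{oss}
Suppose that $s$ increases from $s_->0$ to $s_+>s_-$, and that $\rho<0$. The limit of $\sigma_\eps^2$ is $2s_+^2$ for $k<x_0$ and $2\max\{(1-\rho^2)s_+^2,s_-^2\}$ for $k>x_0$. So the skew survives in the subcritical regime, as a jump at the money. For the function \eqref{bad}, instead, $\sigma_\eps$ has no limit. The proof shows that in this case the LDP fails even for $X_t$ at a single time.
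\end{oss}

\appendix
\section{}
We state the standard results used above.

\begin{lem}\label{harnack}
Let $\Phi>0$ be a $C^2$ solution of $\tr(\mathsf AD^2\Phi)+\mathsf B\cdot D\Phi+\mathsf c\,\Phi=0$ in the unit ball of $\R^m$. Suppose that $\mathsf A\ge\nu I$, and that $|\mathsf A|$, $|\mathsf B|$, $|\mathsf c|$ and the Lipschitz constant of $\mathsf A$ are at most $K'$. Then $|D\Phi(0)|\le C'\Phi(0)$, where $C'$ depends only on $m,\nu,K'$. If $\mathsf B$ and $\mathsf c$ are also $K'$-Lipschitz, then $|D^2\Phi(0)|\le C'\Phi(0)$.
\end{lem}
This is the Harnack inequality combined with the interior $W^{2,q}$ and Schauder estimates \cite[Theorems 8.20, 9.11 and 6.2]{GT}.

\begin{lem}\label{erg}
The semigroup $P^x_t$ generated by $L_x$ on $\Y$ has a unique invariant probability measure $\mu_x$. Uniformly in $x$, we have $\mu_x(e^{\beta_0V})\le C$ and
\[
|P^x_tF(y)-\mu_x(F)|\le Ce^{-ct}\jy\,\|F\|_\infty .
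\]
If $F$ is bounded and Lipschitz, then $g=\int_0^\infty(P^x_tF-\mu_x(F))\,dt$ is a $C^2$ solution of $L_xg=\mu_x(F)-F$, and
\[
|D^kg|\le C\jy^{k+1}\|F\|_{W^{1,\infty}},\qquad k=0,1,2 .
\]
\end{lem}
The convergence is Harris' theorem, in the quantitative form of \cite{HM}. Its drift condition holds because $L_x\jy\le C-c\jy$. Its minorisation condition holds on compact sets, uniformly in $x$, by Aronson's lower bound for the Dirichlet heat kernel \cite{Ar}. The moment bound follows from $L_xe^{\beta_0V}\le C-e^{\beta_0V}$. For the Poisson equation see \cite{PV}. The bound for $k=0$ is immediate, and the other two follow from the Schauder estimate on balls of radius $1/\jy$.

\begin{lem}\label{ldfacts}
An exponentially tight sequence of probability measures on a Polish space has a subsequence that satisfies an LDP with a good rate function \cite[Chapter 3]{FK}. If the laws of $Z^\eps$ satisfy an LDP with speed $1/\eps$ and good rate function $I$, then $\eps\log Ee^{\Gamma(Z^\eps)/\eps}\to\sup(\Gamma-I)$ for every bounded continuous $\Gamma$ (Varadhan's lemma, \cite[Theorem 4.3.1]{DZ}).
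\end{lem}

\end{document}
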